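\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage[textwidth=14.5cm,textheight=22cm,hmarginratio=1:1]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\diff}{\mathrm{d}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Jop}{\mathbf{J}}
\newcommand{\Rop}{\mathbf{R}}
\newcommand{\Tope}{\mathbf{T}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sgn}

\begin{document}

\title[The Klein-Gordon equation and weak-star density in $H^\infty$]
{The Klein-Gordon equation, even holomorphic functions, and weak-star density
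in $H^\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hedenmalm and Montes-Rodr\'{\i}guez proved that the nonnegative powers of
$\e^{\imag\pi\alpha t}$ and of $\e^{-\imag\pi\beta/t}$ form a weak-star
complete system in $H^\infty$ of the upper half-plane exactly when
$\alpha\beta\le1$. For the Klein-Gordon equation, this tells when half of a
lattice-cross determines a solution on a space-like quadrant. Their proof
takes up two papers and draws on infinite ergodic theory, totally positive
matrices, and the Hurwitz zeta function. We give a short and self-contained
proof, critical case included, which needs none of these. We iterate a
periodization procedure on even holomorphic functions, and estimate the
iterates with alternating and geometric series.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Klein-Gordon equation and the lattice-cross}
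Given a mass $M>0$ and a function $f\in L^1(\R)$, put
\begin{equation}
u_f(\xi_1,\xi_2):=\int_\R\e^{\imag\pi[\xi_1t+M^2\xi_2/(4\pi^2t)]}f(t)\,\diff t,
\qquad(\xi_1,\xi_2)\in\R^2.
\label{eq-uf}
\end{equation}
These are the Fourier transforms of the finite measures on the hyperbola
$x_1x_2=M^2/(4\pi^2)$ that have a density with respect to arc length. As
distributions, they solve the Klein-Gordon equation in characteristic
coordinates,
\[
\partial_{\xi_1}\partial_{\xi_2}u+\tfrac14M^2u=0.
\]
In the paper \cite{HM}, which introduced Heisenberg uniqueness pairs,
Hedenmalm and Montes-Rodr\'{\i}guez showed that the solutions $u_f$ are
determined by their values on the lattice-cross
\[
\Lambda_{\alpha,\beta}:=(\alpha\Z\times\{0\})\cup(\{0\}\times\beta\Z),
\qquad\alpha,\beta>0,
\]
exactly when $\alpha\beta M^2\le4\pi^2$. By duality, this is a statement about
weak-star density in $L^\infty(\R)$.

\subsection{The one-sided problem and space-like quadrants}
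We write $H^\infty_+(\R)$ for the space of boundary values of the bounded
holomorphic functions in the upper half-plane $\C_+$. Our subject is the
following one-sided refinement, due to the same authors. It is Theorem 1.8.2
of \cite{HM2}, and its proof is completed in \cite{HM3}.

\begin{thm}[Hedenmalm, Montes-Rodr\'{\i}guez]
Let $\alpha,\beta>0$. The weak-star closed linear span of
\[
\big\{\e^{\imag\pi\alpha mt}:\,m=0,1,2,\ldots\big\}\cup
\big\{\e^{-\imag\pi\beta nt^{-1}}:\,n=0,1,2,\ldots\big\}
\]
equals $H^\infty_+(\R)$ when $\alpha\beta\le1$, and is a proper subspace of
$H^\infty_+(\R)$ when $\alpha\beta>1$.
\label{thm-main}
\end{thm}

In terms of the space-like quadrant
$Q:=\{(\xi_1,\xi_2):\,\xi_1\ge0,\ \xi_2\le0\}$, the theorem takes the
following form.

\begin{cor}[see \cite{HM2}]
Let $\alpha,\beta,M>0$. The following are equivalent:

\noindent{\rm(i)} whenever $f\in L^1(\R)$ and $u_f=0$ on
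$\Lambda_{\alpha,\beta}\cap Q$, we have $u_f=0$ on $Q$;

\noindent{\rm(ii)} $\alpha\beta M^2\le4\pi^2$.
\label{cor-KG}
\end{cor}

Both statements are proved in Section \ref{sec-spanning}, from the estimates
of Section \ref{sec-iterates}.

\begin{rem}
The two-sided theorem of \cite{HM} is not used here. As pointed out in
\cite{HM2}, its uniqueness assertion follows from the one-sided theorem: apply
the latter to $f$ and to $\bar f$. The paper \cite{HM2} also contains
independent results on time-like quadrants and on a single branch of the
hyperbola (for which see also \cite{Hcorr}). We do not treat those.
\end{rem}

\subsection{Earlier work}
Density questions for the algebra generated by the two inner functions in
Theorem \ref{thm-main} were raised by Matheson and Stessin \cite{MS}. The case
$\alpha\beta>1$ is the easy one, since the system then fails to separate the
points of $\C_+$ \cite{HM}; the closed span even has infinite codimension
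\cite{CHM}.

For $\alpha=1$ and $\beta\le1$, the proof in \cite{HM2,HM3} works with the
annihilator. The subtransfer operator
\begin{equation}
\Tope_\beta h(x):=\sum_{j\in\Z\setminus\{0\}}\frac{\beta}{(x+2j)^2}\,
h\bigg(\!-\frac{\beta}{x+2j}\bigg)
\label{eq-T}
\end{equation}
of the Gauss-type map $x\mapsto-\beta/x$ mod $2\Z$ is extended from $L^1$ to a
space of distributions, built from $L^1$ functions and their Hilbert
transforms. The orbits of odd distributions are then shown to tend to zero
locally in weak $L^1$. This rests on ergodic theorems of Thaler and Lin and,
for $\beta=1$, on a decomposition of the odd part of the Hilbert kernel, which
is analyzed by means of totally positive matrices and the Hurwitz zeta
function.

We know of no other proof of Theorem \ref{thm-main}. The hyperbolic Fourier
series of \cite{BHMRV,HM4} give expansions in the critical system, with
convergence in the sense of distributions. Miheisi \cite{Mih} has extended the
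two-sided theorem to more general pairs of inner functions, and leaves the
one-sided question for such pairs open.

\subsection{The present approach}
We construct approximants directly. Take $\alpha=1$, and let $\phi$ be an
\emph{even} bounded holomorphic function off a slit $[-r,r]$, with $r<1$ and
$\phi(\infty)=0$. Periodization, followed by the inversion
$z\mapsto-\beta/z$, produces another function $\Rop\phi$ of the same kind, and
$\phi-\Rop^{2n}\phi$ lies in the closed span for every $n$. Thus we want
$\Rop^n\phi\to0$ weak-star. Because of the evenness, the Laurent coefficients
of $\Rop\phi$ are majorized by an alternating series, and keeping only its
first term shows that the coefficients of $\Rop^n\phi$ are
$\mathrm{O}(n^{-2})$. This summable rate is enough to keep the supremum norms
bounded. Finally, such functions $\phi$, their images under the inversion, and
the constants have a weak-star dense span.

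Several ideas are taken from Hedenmalm and Montes-Rodr\'{\i}guez. The
alternation of periodization and inversion comes from \cite{HM,HM2}, and $\Rop$
is an integrated form of $\Tope_\beta$ (Remark \ref{rem-T}). The insight that
one parity suffices and behaves well is from \cite{HM3}, where differences of
consecutive iterates and their power series are studied too. For
$\alpha\beta>1$ we repeat the argument of \cite{HM}. What we add is the
setting of even holomorphic functions and the estimates of Section
\ref{sec-iterates}. They follow Cauchy's method of majorants, so only the
sizes of the coefficients matter, and no information on signs is needed.

\section{Background material: Hardy spaces and an involution}

\subsection{Hardy spaces}
\label{subsec-Hardy}
For the following standard facts, see \cite{Gar}. We identify a bounded
holomorphic function $\phi$ in $\C_+$ with its nontangential boundary function.
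Its supremum norm $\|\phi\|$ is the same over $\C_+$ as over $\R$ (in the
essential sense). The space $H^\infty_+(\R)$ is weak-star closed in
$L^\infty(\R)$, and its annihilator in $L^1(\R)$ is
\[
H^1_+(\R)=\big\{f\in L^1(\R):\,\hat f(\xi)=0\ \text{for all}\ \xi>0\big\},
\qquad\text{where}\quad\hat f(\xi):=\int_\R\e^{\imag\pi\xi t}f(t)\,\diff t.
\]
By Poisson's formula, evaluation at a point of $\C_+$ is weak-star continuous.
Consequently, \emph{a bounded sequence in $H^\infty_+(\R)$ which converges
pointwise to $\phi\in H^\infty_+(\R)$ on a nonempty open subset of $\C_+$
converges weak-star to $\phi$}. Indeed, the sequence lies in a weak-star
compact ball, and by the identity theorem its only cluster point is $\phi$.

\subsection{The closed span}
The substitution $t\mapsto t/\alpha$ replaces $(\alpha,\beta)$ by
$(1,\alpha\beta)$, so in proving Theorem \ref{thm-main} we take $\alpha=1$.
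Let $\calA\subset H^\infty_+(\R)$ be the closed span in the theorem, and put
\[
\Jop\phi(z):=\phi(-\beta/z).
\]
This is an isometry of $H^\infty_+(\R)$ whose square is the identity.

\begin{lem}
The space $\calA$ is invariant under $\Jop$, and contains every $2$-periodic
function in $H^\infty_+(\R)$.
\label{lem-A}
\end{lem}

\begin{proof}
The operator $\Jop$ interchanges the two families that span $\calA$, and it is
weak-star continuous by a change of variables. A $2$-periodic function in
$H^\infty_+(\R)$ has the form $F(\e^{\imag\pi z})$, with $F$ bounded and
holomorphic in the unit disk. The Fej\'er means $F_n$ of the Taylor series of
$F$ are polynomials which tend to $F$ boundedly and pointwise in the disk.
Hence $F_n(\e^{\imag\pi z})\to F(\e^{\imag\pi z})$ weak-star.
\end{proof}

\section{An operator on even functions, and its iterates}
\label{sec-iterates}

\subsection{Periodization of even functions}
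\emph{Throughout this section, $0<\beta\le1$, and the indices $k,l$ run over
the positive even integers.} For $0<r<1$, let $\calE_r$ consist of the even
bounded holomorphic functions on $\C\setminus[-r,r]$ which vanish at infinity,
and let $\calE$ be the union of these increasing spaces. By restriction to
$\C_+$, we regard $\calE$ as a subspace of $H^\infty_+(\R)$; on the slit, we
thus use boundary values from above. A function $\phi\in\calE_r$ has a Laurent
expansion
\[
\phi(z)=\sum_kc_k(\phi)\,z^{-k},\qquad|z|>r,
\]
and so $(1+|z|^2)\phi(z)$ is bounded on $\C\setminus[-r,r]$. We define
$\Rop\phi$ by
\begin{equation}
\Rop\phi(\beta/w):=
\sum_{j=1}^{+\infty}\big\{\phi(2j-w)+\phi(2j+w)-2\phi(2j)\big\}.
\label{eq-R}
\end{equation}
By the decay of $\phi$, the series converges locally uniformly to a bounded
holomorphic function on $\C\setminus\{w\in\R:\,|w|\ge2-r\}$. The sum is even
and vanishes at $w=0$. Therefore
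\begin{equation}
\Rop\phi\in\calE_{\beta r'}\subset\calE_{r'},\qquad\text{where}\quad
r':=\frac1{2-r}<1.
\label{eq-slit}
\end{equation}
Moreover, as $\phi$ is even,
\begin{equation}
\phi(z)+\Jop\Rop\phi(z)=\sum_{j\in\Z}\phi(z+2j)-2\sum_{j=1}^{+\infty}\phi(2j),
\qquad z\in\C_+,
\label{eq-per}
\end{equation}
which is a $2$-periodic function.

\begin{rem}
If $h$ is the derivative of $\Jop\phi$, then $h$ is odd, and the derivative of
$\Jop\Rop\phi$ is $\Tope_\beta h$, with $\Tope_\beta$ as in \eqref{eq-T}. This
is the link with \cite{HM2,HM3}; we make no use of it below.
\label{rem-T}
\end{rem}

\subsection{A majorant for the Laurent coefficients}
The operator $\Rop$ turns a geometric bound on the coefficients into another
geometric bound.

\begin{lem}
Let $\phi\in\calE_r$, and suppose that $|c_k(\phi)|\le\delta\,r^{k-1}$ for all
$k$. Then
\[
|c_k(\Rop\phi)|\le\delta\,\beta^k(r')^{k+1}\quad\text{for all }k.
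\]
\label{lem-maj}
\end{lem}

\begin{proof}
Since $k$ is even, the $k$-th derivative of $x^{-l}$ is positive for $x>0$.
Hence, for $x>r$,
\[
|\phi^{(k)}(x)|\le\delta\,\frac{\diff^k}{\diff x^k}\sum_lr^{l-1}x^{-l}
=\frac\delta2\,\frac{\diff^k}{\diff x^k}\bigg\{\frac1{x-r}-\frac1{x+r}\bigg\}.
\]
Comparing the coefficients of $w^k$ in \eqref{eq-R}, we get
\[
|c_k(\Rop\phi)|=\frac{2\beta^k}{k!}\bigg|\sum_{j=1}^{+\infty}\phi^{(k)}(2j)\bigg|
\le\delta\,\beta^k\sum_{j=1}^{+\infty}
\bigg\{\frac1{(2j-r)^{k+1}}-\frac1{(2j+r)^{k+1}}\bigg\}.
\]
As $2-r<2+r<4-r<4+r<\cdots$, the last series is alternating, with terms of
decreasing size. Its sum is at most its first term, which is $(r')^{k+1}$.
\end{proof}

For the rest of the section, we fix $\phi\in\calE$. The radii $r_n:=1-1/n$
satisfy $r_n'=r_{n+1}$. Choose an integer $N\ge2$ with $\phi\in\calE_{r_N}$,
and number the iterates from $N$ on:
\[
\phi_N:=\phi,\qquad\phi_{n+1}:=\Rop\phi_n\quad(n\ge N).
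\]
By \eqref{eq-slit}, $\phi_n\in\calE_{\beta r_n}\subset\calE_{r_n}$ for $n>N$.
We claim that for some constant $C$, and for all $k$ and all $n\ge N$,
\begin{equation}
|c_k(\phi_n)|\le\delta_n\,r_n^{k-1},\qquad\text{where}\quad
\delta_n:=C\,\frac{\beta^{2n}}{n^2}.
\label{eq-coeff}
\end{equation}
For $n=N$, this holds by Cauchy's estimates, if $C$ is large enough. Lemma
\ref{lem-maj} gives the step from $n$ to $n+1$, because $\beta^k\le\beta^2$
and $\delta_n\beta^2r_{n+1}^2=\delta_{n+1}$. In particular,
$|c_k(\phi_n)|\le\delta_n$, so that
\begin{equation}
|\phi_n(z)|\le\frac{\delta_n}{|z|^2-1},\qquad|z|>1.
\label{eq-far}
\end{equation}

\subsection{The difference of consecutive iterates}
Next, we go all the way up to the points $\pm\beta$ along the real line. For
$n>N$, put
\[
\epsilon_n:=\sup\big\{|\phi_{n+1}(x)-\phi_n(x)|:\,x\in\R,\ |x|>\beta\big\}.
\]

\begin{lem}
The series $\sum_{n>N}\epsilon_n$ converges.
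\label{lem-diff}
\end{lem}

\begin{proof}
By Lemma \ref{lem-maj} and \eqref{eq-coeff}, we have for $|x|>\beta$ and
$n\ge N$ that
\[
|\phi_{n+1}(x)|\le\delta_n\sum_kr_{n+1}^{k+1}\le(n+1)\,\delta_n.
\]
If $\beta<1$, these bounds are summable, and we are done.

Let $\beta=1$. By evenness, it is enough to consider $x=1/t$ with $0<t<1$. We
move the term $\phi_n(2-t)$ in \eqref{eq-R} to the left, and estimate the
others by \eqref{eq-far}:
\begin{multline*}
|\phi_{n+1}(1/t)-\phi_n(2-t)|
=\bigg|\sum_{j=1}^{+\infty}
\big\{\phi_n(2j+2-t)+\phi_n(2j+t)-2\phi_n(2j)\big\}\bigg|
\\
\le\sum_{j=1}^{+\infty}\frac{4\delta_n}{4j^2-1}=2\delta_n.
\end{multline*}
Since $t<(2-t)^{-1}<1$ and $|c_k(\phi_n)|\le\delta_n$, we also have
\[
|\phi_n(2-t)-\phi_n(1/t)|
\le\delta_n\sum_{m=0}^{+\infty}\big\{(2-t)^{-m}-t^m\big\}
=\delta_n\bigg\{\frac{2-t}{1-t}-\frac1{1-t}\bigg\}=\delta_n.
\]
Thus $\epsilon_n\le3\delta_n=3Cn^{-2}$.
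\end{proof}

\subsection{Uniform boundedness of the iterates}
So far, we have no estimate on the slit. Periodicity provides one.

\begin{prop}
The norms $\|\phi_n\|$ are bounded, and $\phi\in\calA$. Hence
$\calE\subset\calA$.
\label{prop-even}
\end{prop}

\begin{proof}
By \eqref{eq-per}, the functions
$p_n:=\phi_n+\Jop\phi_{n+1}\in H^\infty_+(\R)$ are $2$-periodic. As $\Jop$ is
an involution,
\begin{equation}
p_n=\Jop p_{n-1}+\Jop(\phi_{n+1}-\phi_{n-1}),\qquad n>N.
\label{eq-rec}
\end{equation}
The norm of $p_n$ is the essential supremum of $|p_n(x)|$ over the single
period $|x|<1$, and there $|\beta/x|>\beta$. So \eqref{eq-rec} gives
\[
\|p_n\|\le\|p_{n-1}\|+\epsilon_n+\epsilon_{n-1},\qquad n\ge N+2,
\]
and by Lemma \ref{lem-diff}, the norms $\|p_n\|$ are bounded. The same lemma
shows that the $\phi_n(x)$ are uniformly bounded for real $x$ with
$|x|>\beta$. For almost every $x$ with $|x|<1$, we have
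\[
\phi_n(x)=p_n(x)-\phi_{n+1}(-\beta/x),
\]
where both terms on the right are now known to be uniformly bounded. Since
$\beta\le1$, these two ranges of $x$ cover almost all of $\R$. Hence the norms
$\|\phi_n\|$ are bounded.

By \eqref{eq-far}, $\phi_n(z)\to0$ for $|z|>1$, so $\phi_n\to0$ weak-star (see
Subsection \ref{subsec-Hardy}). By \eqref{eq-rec} and Lemma \ref{lem-A},
\[
\phi_{n+1}-\phi_{n-1}=\Jop p_n-p_{n-1}\in\calA,\qquad n>N.
\]
It follows that $\phi-\phi_{N+2m}\in\calA$ for $m=1,2,3,\ldots$, and letting
$m\to+\infty$, we obtain $\phi\in\calA$.
\end{proof}

\section{The spanning problem}
\label{sec-spanning}

\subsection{Cauchy integrals of odd test functions}
For $g\in C^\infty_c(\R)$, we write
\[
\check g(\xi):=\frac12\int_\R\e^{-\imag\pi\xi t}g(t)\,\diff t,\qquad
G(z):=\frac1{2\pi\imag}\int_\R\frac{g(t)}{t-z}\,\diff t.
\]
Then $\check g$ is a Schwartz function, while $G$ is holomorphic on
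$\C\setminus\supp g$ and vanishes at infinity. By Fubini's theorem,
\begin{equation}
G(z)=\int_0^{+\infty}\e^{\imag\pi\xi z}\,\check g(\xi)\,\diff\xi,
\qquad z\in\C_+.
\label{eq-G}
\end{equation}
Thus $G\in H^\infty_+(\R)$, and \eqref{eq-G} gives its boundary values as well.

\begin{lem}
Let $0<\beta\le1$. If $g\in C^\infty_c(\R\setminus\{-1,1\})$ is odd, then
$G\in\calA$.
\label{lem-Cauchy}
\end{lem}

\begin{proof}
As $g$ is odd, $G$ is even. Being bounded in $\C_+$, it is then bounded on all
of $\C\setminus\supp g$. By linearity, there are two cases to consider. If
$\supp g\subset\{|t|<1\}$, then $G\in\calE$, and Proposition \ref{prop-even}
applies. If $\supp g\subset\{|t|\ge\rho\}$ for some $\rho>1$, then
$G(-\beta/z)-G(0)$ belongs to $\calE_{\beta/\rho}$. In that case
$\Jop G\in\calA$, by the same proposition, and $G\in\calA$ by Lemma
\ref{lem-A}.
\end{proof}

\subsection{Conclusion of the proofs}
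It remains to see that these Cauchy integrals are numerous enough.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Recall that $\alpha=1$. Suppose first that $\beta\le1$, and let $f\in L^1(\R)$
annihilate $\calA$. By the Hahn-Banach theorem, it suffices to show that
$f\in H^1_+(\R)$, that is, that the bounded odd function
\[
v(\xi):=\sign(\xi)\,\hat f(|\xi|),\qquad\xi\in\R,
\]
vanishes. For odd $g\in C^\infty_c(\R\setminus\{-1,1\})$, Lemma
\ref{lem-Cauchy} and \eqref{eq-G} give
\[
\int_\R v(\xi)\check g(\xi)\,\diff\xi
=2\int_0^{+\infty}\hat f(\xi)\check g(\xi)\,\diff\xi
=2\int_\R f(t)G(t)\,\diff t=0.
\]
For even $g$, the integral on the left vanishes by parity. Hence the tempered
distribution $\check v$ is supported in $\{-1,1\}$, and so
\[
v(\xi)=q_1(\xi)\,\e^{\imag\pi\xi}+q_2(\xi)\,\e^{-\imag\pi\xi},\qquad\xi\ne0,
\]
for two polynomials $q_1,q_2$. By the Riemann-Lebesgue lemma, $v(\xi)\to0$ as
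$\xi\to+\infty$. Letting $\xi$ run through $2\Z$ and through $2\Z+\frac12$, we
find that $q_1+q_2=q_1-q_2=0$. Thus $v=0$, and $\calA=H^\infty_+(\R)$.

Suppose next that $\beta>1$. The points $z_\pm:=\pm1+\imag\sqrt{\beta-1}$ of
$\C_+$ satisfy $z_+-z_-=2$ and $-\beta/z_\pm=z_\mp$. Each of the spanning
functions therefore has the same value at $z_+$ as at $z_-$. By the weak-star
continuity of point evaluations, so does every function in $\calA$. Hence
$(z+\imag)^{-1}\notin\calA$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-KG}]
Put $\tilde\beta:=\beta M^2/(4\pi^2)$. By \eqref{eq-uf}, $u_f$ vanishes on
$\Lambda_{\alpha,\beta}\cap Q$ exactly when $f$ annihilates the system of
Theorem \ref{thm-main} with parameters $\alpha,\tilde\beta$. If
$\alpha\tilde\beta\le1$, such an $f$ annihilates $H^\infty_+(\R)$. For
$(\xi_1,\xi_2)\in Q$, the exponential in \eqref{eq-uf} belongs to
$H^\infty_+(\R)$, so $u_f=0$ on $Q$. If $\alpha\tilde\beta>1$, the Hahn-Banach
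theorem provides such an $f$ outside $H^1_+(\R)$, and then
$u_f(\xi_1,0)=\hat f(\xi_1)\ne0$ for some $\xi_1>0$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{BHMRV} Bakan, A., Hedenmalm, H., Montes-Rodr\'{\i}guez, A.,
Radchenko, D., Viazovska, M., \textit{Hyperbolic Fourier series}.
arXiv:2110.00148.

\bibitem{CHM} Canto-Mart\'{\i}n, F., Hedenmalm, H., Montes-Rodr\'{\i}guez, A.,
\textit{Perron-Frobenius operators and the Klein-Gordon equation}.
J. Eur. Math. Soc. \textbf{16} (2014), 31--66.

\bibitem{Gar} Garnett, J. B., \textit{Bounded analytic functions}. Revised
first edition. Graduate Texts in Mathematics, \textbf{236}. Springer, New York,
2007.

\bibitem{Hcorr} Hedenmalm, H., \textit{Corrigendum to ``The Klein-Gordon
equation, the Hilbert transform, and dynamics of Gauss-type maps''}.
J. Eur. Math. Soc. \textbf{28} (2026), 455--457.

\bibitem{HM} Hedenmalm, H., Montes-Rodr\'{\i}guez, A., \textit{Heisenberg
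uniqueness pairs and the Klein-Gordon equation}. Ann. of Math. \textbf{173}
(2011), 1507--1527.

\bibitem{HM2} Hedenmalm, H., Montes-Rodr\'{\i}guez, A., \textit{The
Klein-Gordon equation, the Hilbert transform, and dynamics of Gauss-type maps}.
J. Eur. Math. Soc. \textbf{22} (2020), 1703--1757. arXiv:1503.04038.

\bibitem{HM3} Hedenmalm, H., Montes-Rodr\'{\i}guez, A., \textit{The
Klein-Gordon equation, the Hilbert transform and Gauss-type maps: $H^\infty$
approximation}. J. Anal. Math. \textbf{144} (2021), 119--190. See also the
preprint \textit{An extension of ergodic theory for Gauss-type maps},
arXiv:1512.03228.

\bibitem{HM4} Hedenmalm, H., Montes-Rodr\'{\i}guez, A., \textit{Hyperbolic
Fourier series and the Klein-Gordon equation}. arXiv:2401.06871.

\bibitem{MS} Matheson, A. L., Stessin, M. I., \textit{Cauchy transforms of
characteristic functions and algebras generated by inner functions}.
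Proc. Amer. Math. Soc. \textbf{133} (2005), 3361--3370.

\bibitem{Mih} Miheisi, N., \textit{Completeness of systems of inner functions}.
arXiv:2404.03076.

\end{thebibliography}
\end{document}
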